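\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\pf}{\noindent{\sl Proof. }}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ {\bf #1}}

\begin{document}

\title{\textbf{Finite propagation of viscous fingers\\ at finite mobility ratio}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the unstable Darcy displacement of a fluid by another one that is $M$ times more mobile, in the models of Muskat, Peaceman and Buckley--Leverett. We prove that every weak solution without diffusion has finite propagation: the injection of a volume $V$ advances the invaded region by at most $C(\Lambda V)^{1/n}$, where
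$$
\Lambda=M\ \ (n=2),\qquad \Lambda=M\log(eM)\ \ (n=3),\qquad \Lambda=M^{(n-1)/2}\ \ (n\ge4).
$$
Diffusion only adds a Gaussian tail. Hence radial fingering patterns are not fractal at large scales. The dependence on $M$ in the local estimate is optimal in every dimension. In a channel, the support of a Muskat flow advances with asymptotic speed at most $M$.
\end{abstract}

\section{Introduction}

We are concerned with the spreading of a fluid that is injected into a porous medium, or a Hele-Shaw cell, filled with a more viscous one. Away from the wells the process is governed by the system
\begin{equation}\label{sys}
\partial_t c+\nabla\cdot(f(c)\,u)=\ve\Delta\Psi(c),\qquad u=-m(c)\nabla p,\qquad \nabla\cdot u=0,
\end{equation}
with $x\in\RR^n$, $n\ge2$, and $\ve\ge0$. The unknowns are the volume fraction $c\in[0,1]$ of the invading fluid, the velocity $u$ and the pressure $p$. The three equations express the conservation of the invading fluid, Darcy's law and incompressibility. The functions $m,f,\Psi$ are continuous, and we assume that for some $M\ge1$ and $m_0\in(0,1]$
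\begin{equation}\label{H}
\begin{gathered}
m(c)\ge m_0,\qquad |m(c)-1|\le Mc,\\
0\le f(c)\le1,\qquad f(c)m(c)\le Mc,\qquad 0\le\Psi(c)\le c.
\end{gathered}
\end{equation}

This covers three standard models with mobility ratio $M$. The Muskat, or Saffman--Taylor, problem \cite{ST} without surface tension has $c\in\{0,1\}$ and
\begin{equation}\label{musk}
\ve=0,\qquad m(c)=1+(M-1)c,\qquad f(c)=Mc/m(c).
\end{equation}
Peaceman's model of miscible displacement with molecular diffusion has $f(c)=\Psi(c)=c$ and a convex mobility increasing from $1$ to $M$, such as $M^c$. The Buckley--Leverett model with quadratic permeabilities has $m=Mc^2+(1-c)^2$ and $f=Mc^2/m$, where we take $M\ge2$.

\medskip

\noindent{\sc Limit cases.} (1) If $M=1$ in \eqref{musk}, the pressure is harmonic, and a volume $V$ injected at a point fills a ball of radius proportional to $V^{1/n}$.

\noindent(2) If $M=\infty$ we arrive at Laplacian growth. Experiments in the plane then produce branched patterns similar to diffusion-limited aggregates, whose area grows like the power $1.7$ of their radius \cite{PS}.

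\medskip

For $1<M<\infty$ the interface is still unstable at all wavelengths. Nevertheless, simulations and renormalization arguments led to the conjecture that the fractal regime is then only a transient, so that the patterns eventually have full dimension, cf.\ \cite{KS,LCS,FGS}. The mathematical difficulty is that the velocity depends nonlocally on $c$ through an elliptic equation with rough coefficients. It is unbounded near corners of the interface, and there is no comparison principle.

The closest precedent is the work of Otto \cite{O}. For the Muskat problem in an infinite channel with unit mean velocity, he showed that $M$ is the optimal bound, in an integral sense, for the speed of the invading phase. Menon and Otto \cite{MO1,MO2} obtained bulk estimates for gravity driven miscible fingering, and pointwise bounds for a reduced model in which Darcy's law is replaced by transverse flow equilibrium; see also \cite{YS,PTE}. Weak solutions that mix the two phases are constructed in \cite{Me,LM}. To our knowledge, it was not known whether weak solutions of \eqref{sys} keep a bounded support, and no bound was available for the radius of the pattern in radial injection.

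We prove the conjecture for the continuum models \eqref{sys}. The governing parameter turns out to be
\begin{equation}\label{Lam}
\Lambda=\begin{cases}M&\text{if }n=2,\\ M\log(eM)&\text{if }n=3,\\ M^{(n-1)/2}&\text{if }n\ge4.\end{cases}
\end{equation}
In any geometry, and however irregular the solution, the invading fluid cannot advance a distance $R$ until a volume of order $R^n/\Lambda$ has been displaced (Theorem \ref{main}). This is exact for $\ve=0$ and holds up to a Gaussian tail for $\ve>0$. In particular, a pattern grown from a point occupies at least a fraction $1/(C\Lambda)$ of its circumscribed ball at all times. An explicit solution shows that $\Lambda$ is the correct order in Theorem \ref{main} (Theorem \ref{sharp}). Thus for $n\ge3$ a finger can outrun the mean flow by much more than the factor $M$. In a channel this effect is temporary, and Otto's constant bounds the asymptotic speed of the support itself (Theorem \ref{channel}).

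The proof uses two techniques from the literature. The first is the contact argument of Caffarelli and V\'azquez \cite{CV} for equations with a nonlocal pressure and no comparison principle: one bounds the velocity as long as the solution lies below a barrier, and lets the barrier travel faster. Here $c$ may be a characteristic function, so we place the barrier over a family of weighted masses. The second is the use of Sobolev inequalities on well chosen spheres, which we take from Bella and Sch\"affner \cite{BS1,BS2}.

\medskip

\noindent{\bf Outline.} Section \ref{s2} defines weak solutions and the quantity that measures the displaced volume. Sections \ref{s3} and \ref{s4} contain the elliptic estimates. Finite propagation and its consequences are proved in Section \ref{s5}, optimality in Section \ref{s6}, and the channel is treated in Section \ref{s7}. The Appendix proves an inequality on spheres, and the last section discusses the scope of the results.

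\medskip

\noindent{\bf Notation.} We write $B_r(y)$ for balls, $B_r=B_r(0)$, $S_r=\partial B_r$, and $x=(x_1,x')$. Unless stated otherwise, constants depend only on $n$ and $m_0$. We put $N=\Lambda/M\ge1$ and
$$
a=m(c),\qquad J=f(c)u,\qquad \beta=\min\{Mc,\,a/m_0\}.
$$
By \eqref{H},
\begin{equation}\label{beta}
m_0\le a\le2M,\qquad |a-1|\le\beta,\qquad |J|\le\beta|\nabla p|.
\end{equation}
We call $p$ {\sl $a$-harmonic} if $p\in H^1_{loc}$ and $\nabla\cdot(a\nabla p)=0$. Such functions are continuous by the De Giorgi--Nash theorem.

\section{Weak solutions. First estimates}\label{s2}

\noindent{\bf Definition.} A weak solution in $\Omega\times[0,T]$ consists of a weak-$*$ continuous map $c:[0,T]\to L^\infty(\Omega)$ with $0\le c\le1$, and a function $p\in L^1(0,T;H^1_{loc}(\Omega))$, that satisfy \eqref{sys} in the sense of distributions.

\medskip

No entropy condition is imposed. By mollification,
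\begin{equation}\label{weak}
\frac{d}{dt}\int\psi c=\int\big(c\,\partial_t\psi+J\cdot\nabla\psi+\ve\Psi(c)\Delta\psi\big)
\end{equation}
holds, in integrated form, for every Lipschitz $\psi$ with compact support in space and $\Delta\psi\in L^1$.

We measure the strength of the flow in an open set $D$ by
\begin{equation}\label{Phi}
\Phi(p;D)=\sup_{k<l}\ \frac1{l-k}\int_{D\cap\{k<p<l\}}a|\nabla p|^2\,dx.
\end{equation}
For smooth $p$, the coarea formula shows that this is the largest flux through the part of an isobar that lies in $D$. Its merit is that it is controlled by the data, whatever the distribution of the fluids. Put $\theta(s)=\min\{(s-k)_+,\,l-k\}$.

\step{Local bound.} If $p$ is $a$-harmonic in $B_{2R}$, we test with $\theta(p)$ times a cutoff function and get
\begin{equation}\label{Philoc}
\Phi(p;B_R)\le \frac CR\int_{B_{2R}}|u|.
\end{equation}

\step{Wells in a reservoir.} Let $\nabla\cdot u=q\in L^2(\Omega)$ in a bounded Lipschitz domain, with zero pressure or zero flux on the boundary. Testing with $\theta(p)-\theta(0)$ gives $\Phi(p;\Omega)\le\|q\|_{L^1}$.

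\step{Radial injection.} We say that $p$ is driven by a point source of rate $Q>0$ if it is $a$-harmonic in $\RR^n\setminus\{0\}$, has outward flux $Q$, tends to $+\infty$ at the origin, and has a limit $p_\infty\in[-\infty,\infty)$ at infinity. This is the behaviour of the fundamental solution. If $k>p_\infty$, then $\theta(p)$ has bounded support and equals $l-k$ near the origin, so the integral in \eqref{Phi} equals $Q(l-k)$. Since $p\ge p_\infty$ by the maximum principle, $\Phi(p;\RR^n\setminus\{0\})=Q$.

\step{Channel flow.} Let $\Sigma=\RR\times(\RR/\mathbb Z)^{n-1}$. By a channel flow we mean a solution in $\Sigma$ with flux $1$ through the cross sections, and with $p\to\mp\infty$ as $x_1\to\pm\infty$. The same test function gives $\Phi(p;\Sigma)=1$. For the periodic extension to $\RR^n$ we deduce that
\begin{equation}\label{Phich}
\Phi(p;B_R(y))\le CR^{n-1}\qquad\text{for }R\ge1.
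\end{equation}

\section{Elliptic estimates I. Control of the pressure}\label{s3}

In this section and the next, time is fixed. The first estimate uses only $m_0\le a\le2M$.

\begin{prop}\label{press}
If $p$ is $a$-harmonic in $B_1$ and $\Phi=\Phi(p;B_1)$, then
$$
\operatorname*{osc}_{B_{1/2}}p\le CN\Phi,\qquad \int_{B_{1/2}}a|\nabla p|^2\le CN\Phi^2.
$$
\end{prop}

We will use the following cutoff functions. Given a set $G\subset(r,R)$ of positive measure, the {\sl cutoff adapted to $G$} is $\zeta(x)=|G\cap(|x|,R)|/|G|$. It equals $1$ in $B_r$ and vanishes outside $B_R$. Its gradient is at most $1/|G|$ and vanishes a.e.\ where $|x|\notin G$.

\medskip

\pf
\step{A pointwise bound.} We first show that an $a$-harmonic $p\in H^1(B_1)$ satisfies
\begin{equation}\label{point}
p_+(0)^2\le CN\|p_+\|^2_{H^1(B_1)}.
\end{equation}
For $n\ge4$ this is contained in \cite[Section 3]{BS2}, where for $n=3$ a small power of $M$ appears instead of the logarithm. Put
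$$
w_k=(p-1+2^{-k})_+,\qquad r_k=\tfrac12+2^{-k-1},\qquad y_k=N\|w_k\|^2_{H^1(B_{r_k})}.
$$
By homogeneity it is enough to prove that $p(0)\le1$ when $y_0$ is small.

There is a set $G\subset(r_{k+1},r_k)$ of measure at least $2^{-k-3}$ such that $N\|w_k\|^2_{H^1(S_\rho)}\le2^{k+3}y_k$ for $\rho\in G$. Fix $\rho\in G$ and let $A=S_\rho\cap\{w_{k+1}>0\}$. On $A$ we have $w_k\ge2^{-k-1}$. If $A'\subset A$ and $\mu=\Lambda|A'|\le1$, where $|A'|$ is the surface measure, then Lemma \ref{sphere} gives
$$
4^{-k-1}\mu\le NM\int_{A'}w_k^2\le C\mu^{1/n}2^ky_k.
$$
Hence $\mu\le\mu^{1-1/n}\le C_*8^ky_k$. Suppose that $C_*8^ky_k<1$. Then no subset of $A$ has $\mu=1$, so we may take $A'=A$, and
$$
NM\int_{S_\rho}w_{k+1}^2\le C(8^ky_k)^{1/n}2^ky_k.
$$
Let $\zeta$ be adapted to $G$. The Poincar\'e inequality and the Caccioppoli inequality for the subsolution $w_{k+1}$ yield
$$
y_{k+1}\le CN\int|\nabla(\zeta w_{k+1})|^2\le CNM\int|\nabla\zeta|^2w_{k+1}^2\le C^{k+1}y_k^{1+1/n}.
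$$
With this last constant put $b=\max\{8,C^n\}$. If $y_0$ is small, induction gives both $y_k\le b^{-k}y_0$ and $C_*8^ky_k<1$ for all $k$. Thus $p\le1$ in $B_{1/2}$.

\step{Use of the flux.} Subtract a constant so that $0$ is a median of $p$ in $B_{3/4}$. Suppose that $(\frac34-|x|)^np(x)$ has a positive maximum over $\overline B_{3/4}$, attained at $x_0$. Put $P=p(x_0)$ and $r=\frac12(\frac34-|x_0|)$. Then $p\le2^nP$ in $B_r(x_0)$, so $w=\min\{p_+,2^nP\}$ coincides with $p_+$ there. Since $w$ vanishes on half of $B_{3/4}$, the Poincar\'e inequality and \eqref{Phi} give $\|w\|^2_{H^1(B_{3/4})}\le CP\Phi$. Rescaling \eqref{point} to $B_r(x_0)$ we obtain
$$
P^2\le CNr^{-n}P\Phi.
$$
So the maximum is at most $CN\Phi$. The same applies to $-p$, and the oscillation bound follows. The energy bound is then a consequence of \eqref{Phi}.\qed

\section{Elliptic estimates II. The flux of a dilute phase}\label{s4}

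We now show that where the invading fluid is dilute at all larger scales, its flux is bounded linearly by its mass. This will be our substitute for a bound on the velocity.

\begin{prop}\label{flux}
Let $p\in H^1(B_R(y))$ be $a$-harmonic, let $0<r\le R$, and assume that
\begin{equation}\label{dilute}
\Lambda\int_{B_\rho(y)}c\le\frac{\rho^{n+1}}R\qquad\text{for }r\le\rho\le R.
\end{equation}
Then, with $E=R^{-n}\int_{B_R(y)}a|\nabla p|^2$,
\begin{equation}\label{lin}
\int_{B_{r/2}(y)}\beta|\nabla p|^2\le C\Lambda E\int_{B_r(y)}c,\qquad
\int_{B_{r/2}(y)}|J|\le C(M\Lambda E)^{1/2}\int_{B_r(y)}c.
\end{equation}
\end{prop}

We begin with one scale. It is essential that the error below is linear in $\mu$.

\begin{lem}\label{harm}
Let $p\in H^1(B_1)$ be $a$-harmonic, $E=\int_{B_1}a|\nabla p|^2$ and $\mu=\Lambda\int_{B_1}c\le1$. There is a harmonic function $H$ in $B_1$ such that
$$
\sup_{B_{3/4}}|\nabla H|^2\le CE,\qquad \int_{B_{1/2}}\big(a|\nabla(p-H)|^2+\beta|\nabla p|^2\big)\le C\mu E.
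$$
\end{lem}

\pf We may assume that $p$ has mean zero. Note that $\int_{B_1}\beta\le\mu$ and $\int_{B_1}a\le C$. Let $\Gamma$ be the fundamental solution of $-\Delta$, and set
$$
v=\Gamma*\nabla\cdot\big(\mathbf 1_{B_1}(a-1)\nabla p\big),\qquad H=p-v.
$$
Then $H$ is harmonic in $B_1$. Since $\nabla\Gamma$ is locally integrable,
\begin{equation}\label{vL1}
\|v\|_{L^1(B_1)}\le C\int_{B_1}\beta|\nabla p|\le C(\mu E)^{1/2}.
\end{equation}
Hence $\|H\|_{L^1(B_1)}\le CE^{1/2}$, and $|H|+|\nabla H|\le CE^{1/2}$ in $B_{3/4}$. The function $\mathcal E(r)=\int_{B_r}(a|\nabla v|^2+v^2)$ therefore satisfies $\mathcal E(3/4)\le CE$.

Divide $[1/2,3/4]$ into $n$ equal intervals and let $[r,R]$ be one of them. The radii $\rho\in(r,R)$ with $\int_{S_\rho}c\le8n\int_{B_1}c$ form a set $G$ of measure at least $1/(8n)$. Let $\zeta$ be adapted to $G$, and put
$$
\phi=\zeta^{n+1},\qquad D=\int a\phi^2|\nabla v|^2,\qquad X=\int\zeta^{2n}v^2.
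$$
We test the equation $\nabla\cdot(a\nabla v)=-\nabla\cdot((a-1)\nabla H)$ with $\phi^2v$ and use $|a-1|^2\le C\beta a$. This gives
$$
D\le C\int(1+Mc)v^2|\nabla\phi|^2+C\int\beta\phi^2|\nabla H|^2\le CX+C\mu^{1/n}\mathcal E(R)+C\mu E,
$$
where Lemma \ref{sphere} was applied with $g=c/(8n)$ on the spheres with radius in $G$. By the H\"older and Sobolev inequalities,
$$
X\le\|v\|_{L^1(B_1)}^{\frac2{n+1}}\,\|\phi v\|_{L^{2n/(n-1)}}^{\frac{2n}{n+1}}\le C\|v\|_{L^1(B_1)}^{\frac2{n+1}}(D+X)^{\frac n{n+1}}.
$$
Young's inequality and \eqref{vL1} now give
$$
\mathcal E(r)\le D+X\le C\mu^{1/n}\mathcal E(R)+C\mu E.
$$
After $n$ steps we reach $\mathcal E(1/2)\le C\mu E$. The remaining term is bounded using $\beta|\nabla p|^2\le Ca|\nabla v|^2+CE\beta$ in $B_{1/2}$.\qed

\noindent{\sl Proof of Proposition \ref{flux}.} Take $y=0$ and $R=1$. Let $\rho_j=2^{-j}$, choose $k$ with $\rho_{k+1}<r\le\rho_k$, and put $e_j^2=\rho_j^{-n}\int_{B_{\rho_j}}a|\nabla p|^2$. Clearly $e_{j+1}\le Ce_j$. For $j\le k$ we apply Lemma \ref{harm} in $B_{\rho_j}$, where after scaling $\mu\le2^{-j}$. It provides harmonic functions $H_j$ with
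$$
\rho_j^{-n}\int_{B_{\rho_{j+1}}}a|\nabla(p-H_j)|^2\le C2^{-j}e_j^2.
$$
By the mean value property, $|\nabla(H_{j+1}-H_j)|\le C2^{-j/2}e_j$ in $B_{\rho_{j+3}}$ for $j<k$. Summing these bounds controls $\nabla H_j$ in $B_{\rho_{j+2}}$. Since the mean of $a$ over $B_{\rho_j}$ is bounded, we find
$$
e_{j+2}\le Ce_0+C\sum_{i\le j}2^{-i/2}e_i\qquad\text{for }j\le k.
$$
The discrete Gronwall inequality gives $e_k\le Ce_0$, so that $r^{-n}\int_{B_r}a|\nabla p|^2\le CE$. Lemma \ref{harm} in $B_r$ now gives the first inequality in \eqref{lin}. The second follows from it by the Cauchy--Schwarz inequality, because $|J|\le\beta|\nabla p|$ and $\beta\le Mc$.\qed

\section{Finite propagation. A barrier for the mass}\label{s5}

The main result is local. Nothing is assumed about the solution outside the ball.

\begin{thm}\label{main}
There are constants $\eta,\gamma,C>0$, depending only on $n$ and $m_0$, with the following property. Let $(c,p)$ be a weak solution of \eqref{sys}--\eqref{H} in $B_{8R}(y)\times[0,T]$ such that $c(0)=0$ in $B_{8R}(y)$ and
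\begin{equation}\label{small}
\Lambda\int_0^T\Phi\big(p(t);B_{8R}(y)\big)\,dt\le\eta R^n.
\end{equation}
If $\ve=0$, then $c=0$ in $B_R(y)\times[0,T]$. If $\ve>0$, then
\begin{equation}\label{gauss}
\int_{B_R(y)}c(x,t)\,dx\le CR^n\exp\Big(-\frac{\gamma R^2}{\ve T}\Big)\qquad\text{for }0\le t\le T.
\end{equation}
\end{thm}

\pf
\step{Normalization.} A solution with $\ve=0$ is also a solution for every $\ve>0$ with $\Psi=0$. So it is enough to prove \eqref{gauss}. The pair $c(y+Rx,t)$, $R^{-2}p(y+Rx,t)$ solves the system with $\ve/R^2$ in place of $\ve$, and $\Phi$ is multiplied by $R^{-n}$. Hence we take $y=0$ and $R=1$. We may assume that $\kappa=\ve T$ is small, since otherwise \eqref{gauss} follows from $c\le1$.

Put $U(t)=\Lambda\Phi(p(t);B_8)$. By \eqref{small} and Proposition \ref{press},
\begin{equation}\label{U}
\int_0^TU\,dt\le\eta,\qquad \Big(M\Lambda\int_{B_4}a|\nabla p|^2\Big)^{1/2}\le CU.
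\end{equation}
We fix $\sigma=12^{-n-1}$.

\step{A first bound on the mass.} Let $\nu=1/(64\kappa)$. Define $G\in C^{1,1}(\RR)$ by $G(s)=0$ for $s\le0$ and $G''(s)=\min\{1,e^{\nu(s-1)}\}$ for $s>0$. Then $(G')^2\le2G$ and $G''\le\nu G'+e^{-\nu}$. The function $\psi=G(16-t/T-|x|^2)$ vanishes outside $B_4$, is at least $1$ in $B_3$, and satisfies
$$
|\nabla\psi|^2\le C\psi,\qquad \partial_t\psi+\ve(\Delta\psi)_+\le-G'/T+64\ve G''\le64\ve e^{-\nu}.
$$
Let $Y=\Lambda\int\psi c$. From \eqref{weak}, \eqref{U} and $|J|^2\le CMc\,a|\nabla p|^2$ we get
$$
Y'\le CUY^{1/2}+C\Lambda\ve e^{-\nu},\qquad Y(0)=0.
$$
Therefore $Y\le C_0(\eta^2+\Lambda e^{-\nu})$ on $[0,T]$. If $\Lambda e^{-\nu}\ge\eta^2$, this already implies \eqref{gauss}. Otherwise, requiring $2C_0\eta^2\le\sigma$, we have
\begin{equation}\label{crude}
\Lambda\int_{B_3}c\le\sigma\qquad\text{on }[0,T].
\end{equation}

\step{The barrier.} Let $A$ be a constant to be chosen, and require $4A\eta\le1$. Put $\lambda_*=1/(4A\kappa)$, which is at least $1$ because $\kappa$ is small. We introduce a shrinking front and the signed distance to it,
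$$
r(t)=2-A\int_0^t(U+\ve\lambda_*)\,ds\in[\tfrac32,2],\qquad z=|x|-r(t).
$$
Fix $\chi\in C_c^\infty(B_{5/2})$ with $0\le\chi\le1$ and $\chi=1$ in $B_{9/4}$. We claim that
\begin{equation}\label{barrier}
I_\lambda(t):=\Lambda\int\chi e^{-\lambda z}c\,dx<\sigma\lambda^{-n-1}\qquad\text{for }1\le\lambda\le\lambda_*,\quad 0\le t\le T.
\end{equation}
Since $z\le-1/2$ in $B_1$, the case $\lambda=\lambda_*$ gives $\int_{B_1}c\le e^{-\lambda_*/2}$, which is \eqref{gauss}.

The function $I_\lambda(t)$ is continuous in $(\lambda,t)$ and vanishes at $t=0$. If \eqref{barrier} fails, there is a first time $t_c>0$ at which equality holds for some $\lambda$. In what follows $t\le t_c$.

\step{The flux below the barrier.} For every $h\ge1/\lambda_*$,
\begin{equation}\label{mass}
\Lambda\int_{B_3\cap\{z<h\}}c\le\sigma(4h)^{n+1}.
\end{equation}
Indeed, for $h\le1/4$ the left-hand side is at most $eI_{1/h}$, and for $h\ge1/4$ we use \eqref{crude}. Also, for $1\le\lambda\le\lambda_*$,
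\begin{equation}\label{wmass}
\Lambda\int_{B_3}e^{-\lambda z}c\le I_\lambda+\sigma e^{-\lambda/4}\le C\sigma\lambda^{-n-1}.
\end{equation}

Let $1/\lambda_*\le h\le1$, and let $y\in B_{5/2}$ satisfy $z(y)\le h$. For $h/2\le\rho\le1/2$ the ball $B_\rho(y)$ lies in $B_3\cap\{z<3\rho\}$, so \eqref{mass} gives $\Lambda\int_{B_\rho(y)}c\le\rho^{n+1}$. Proposition \ref{flux} applies with radii $h/2$ and $1/2$, and by \eqref{U}
\begin{equation}\label{locflux}
\int_{B_{h/4}(y)}|J|\le CU\int_{B_{h/2}(y)}c.
\end{equation}
We sum over a maximal $h/4$-separated family of such points $y$ and use \eqref{mass} again:
$$
\Lambda\int_{B_{5/2}\cap\{z\le h\}}|J|\le CU\sigma h^{n+1}.
$$
This also holds for $h>1$, because $z\le1$ in $B_{5/2}$. Consequently,
$$
\Lambda\int_{B_{5/2}\cap\{z>0\}}e^{-\lambda z}|J|\le CU\sigma\int_0^\infty\lambda e^{-\lambda h}\Big(h+\frac1\lambda\Big)^{n+1}dh\le CU\sigma\lambda^{-n-1}.
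$$
In the region $z\le0$ we use \eqref{locflux} with $h=1/\lambda$. The weight $e^{-\lambda z}$ varies by a bounded factor on each ball, so summation and \eqref{wmass} give the same bound. Altogether,
\begin{equation}\label{wflux}
\Lambda\int_{B_{5/2}}e^{-\lambda z}|J|\le CU\sigma\lambda^{-n-1}.
\end{equation}

\step{Contact is impossible.} The function $\psi=\chi e^{-\lambda|x|}$ is admissible in \eqref{weak}. It satisfies $|\nabla\psi|\le C\lambda e^{-\lambda|x|}$ and, since $\Delta|x|\ge0$, also $\Delta\psi\le C\lambda^2e^{-\lambda|x|}$. We differentiate $I_\lambda=\Lambda e^{\lambda r(t)}\int\psi c$ and use \eqref{wmass} and \eqref{wflux}:
$$
I_\lambda'\le\lambda(U+\ve\lambda_*)\big(C_1\sigma\lambda^{-n-1}-AI_\lambda\big)\qquad\text{a.e.\ in }(0,t_c).
$$
The constant $C_1$ does not depend on $A$ or $\eta$. We choose $A=2C_1$, and then $\eta$ as required above. Since $I_\lambda(0)=0$, it follows that $I_\lambda\le\frac12\sigma\lambda^{-n-1}$ on $[0,t_c]$ for all $\lambda\in[1,\lambda_*]$. This contradicts the definition of $t_c$.\qed

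\subsection{Applications. Size of the invaded region}

\begin{cor}[Radial injection]\label{radial}
Let $(c,p)$ be a weak solution in $\RR^n\setminus\{0\}$ driven by a point source of rate $Q(t)$, with $c(0)=0$ outside $B_{R_0}$. Put $V(t)=\int_0^tQ\,ds$. If $\ve=0$, then
\begin{equation}\label{radius}
c(x,t)=0\qquad\text{for }|x|>R_0+C\big(\Lambda V(t)\big)^{1/n}.
\end{equation}
If $\ve>0$, then for all $\ell\ge C(\Lambda V(t))^{1/n}+(\ve t)^{1/2}$,
$$
\int_{|x|>R_0+\ell}c(x,t)\,dx\le C(R_0+\ell)^n\exp\Big(-\frac{\ell^2}{C\ve t}\Big).
$$
\end{cor}

\pf Here $\int_0^t\Phi\,ds\le V(t)$ for every ball that avoids the origin. So Theorem \ref{main} applies whenever $|y|\ge R_0+8R$ and $\eta R^n\ge\Lambda V(t)$, which gives \eqref{radius}. For the second statement, cover each shell $2^j\ell\le|x|-R_0\le2^{j+1}\ell$ by balls of radius $2^{j-3}\ell$ with bounded overlap, and sum \eqref{gauss} over the balls and over $j\ge0$.\qed

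If $R_0=0$, $\ve=0$ and only invading fluid is injected, its volume is $V(t)$. By \eqref{radius} it then fills at least a fraction $1/(C\Lambda)$ of the smallest ball that contains it. This is the conjectured absence of fractal growth.

The other two geometries of Section \ref{s2} follow in the same way from the bounds on $\Phi$ given there. We state them for $\ve=0$.

\begin{cor}\label{other}
{\rm(i)} In a reservoir $\Omega$, let $q(t)$ be supported in a closed set $W$, let \eqref{sys} hold in $\Omega\setminus W$, and put $V(t)=\int_0^t\|q\|_{L^1}ds$. Then $c(t)$ vanishes wherever the distance to $\operatorname{supp}c(0)\cup W\cup\partial\Omega$ exceeds $C(\Lambda V(t))^{1/n}$.

\noindent{\rm(ii)} If a channel flow has $c(0)=0$ for $x_1>0$, then $c(x,t)=0$ for $x_1>C(1+\Lambda t)$.
\end{cor}

\section{Optimality. A hyperboloidal finger}\label{s6}

The factor $\Lambda$ in \eqref{small} cannot be replaced by one of smaller order, even for classical solutions.

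\begin{thm}\label{sharp}
For every $n\ge2$ and all large $M$, the Muskat problem has a solution with analytic interface in a cylinder $B_8\times[0,T]$ such that
$$
c(0)=0\ \text{ in }B_8,\qquad \Lambda\int_0^T\Phi(p(t);B_8)\,dt\le C(n),\qquad c(T)\not\equiv0\ \text{ in }B_1.
$$
\end{thm}

\pf Let $e_1$ be the first coordinate vector. In the half-space $x_1>0$ we use the classical prolate spheroidal coordinates
$$
\xi=\tfrac12(|x+e_1|+|x-e_1|)\ge1,\qquad \omega=\tfrac12(|x+e_1|-|x-e_1|)\in(0,1].
$$
They are orthogonal and satisfy
\begin{gather*}
x_1=\xi\omega,\qquad |x'|^2=(\xi^2-1)(1-\omega^2),\\
|\nabla\omega|^2=\frac{1-\omega^2}{\xi^2-\omega^2},\qquad \Delta\omega=-\frac{(n-1)\omega}{\xi^2-\omega^2}.
\end{gather*}
It follows that $x_1w(\omega)$ is harmonic when $w'$ is a multiple of $\omega^{-2}(1-\omega^2)^{-(n-1)/2}$.

\step{Construction.} Let $0<\alpha\le1/2$ and $\omega_0=(1-\alpha^2)^{1/2}$. The finger is $D=\{\omega>\omega_0\}$, the inside of one sheet of a hyperboloid with vertex $\omega_0e_1$. Put $P=x_1w(\omega)$, where $w=1$ for $\omega>\omega_0$ and
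$$
w(\omega)=(M-1)\,\omega_0\alpha^{n-1}\int_{1/2}^\omega\frac{ds}{s^2(1-s^2)^{(n-1)/2}}\qquad\text{for }\omega\le\omega_0.
$$
We want $w(\omega_0)=1$. The quotient $w(\omega_0)/(M-1)$ is a continuous function of $\alpha$ alone. It is comparable to $\alpha$ if $n=2$, to $\alpha^2\log(1/\alpha)$ if $n=3$, and to $\alpha^2$ if $n\ge4$. Hence for large $M$ there is a suitable $\alpha$, and
\begin{equation}\label{alpha}
\alpha^{n-1}\le C/\Lambda.
\end{equation}
With this choice $P$ is continuous. On $\partial D$, the derivative $\partial_\omega P$ equals $\xi$ from the inside and $\xi(1+\omega_0w'(\omega_0))=M\xi$ from the outside. So $P$ is $a$-harmonic for $a=1+(M-1)\mathbf 1_D$. The velocity in $D$ is the constant $-Me_1$. Therefore
$$
c(x,t)=\mathbf 1_D(x+Mte_1),\qquad p(x,t)=P(x+Mte_1)
$$
solves the Muskat problem for $x_1>0$, $t\ge0$.

\step{The flux.} Let $K$ be a compact subset of the half-space. In $D$ we have $|x'|\le\alpha\xi$, so $|D\cap K|\le C_K\alpha^{n-1}$. In $K\setminus D$,
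$$
|\nabla P|\le C_KM\alpha^{n-1}(1-\omega^2)^{-\frac{n-2}2}(\xi^2-\omega^2)^{-\frac12}\le C_KM\alpha^{n-1}|x'|^{\frac32-n},
$$
because $1-\omega^2\ge|x'|^2/\xi^2$ and $\xi^2-\omega^2=|x-e_1||x+e_1|\ge|x'|$. The last power is locally integrable. By \eqref{alpha}, $\int_Ka|\nabla P|\le C_KM/\Lambda$.

Take $y=e_1/2$, $R=1/40$ and $T=1/M$. At time $0$ the finger does not meet $B_{8R}(y)$, and at time $T$ it contains $y$. By \eqref{Philoc}, $\Phi(p(t);B_{8R}(y))\le CM/\Lambda$ on $[0,T]$. A translation and a rescaling complete the proof.\qed

\section{Flow in a channel. The exact speed}\label{s7}

For long times, the constant in Corollary \ref{other}(ii) can be replaced by the optimal one.

\begin{thm}\label{channel}
Consider a channel flow with the laws \eqref{musk}, $M>1$, and $c(0)=0$ for $x_1>0$. For every $\tau\in(0,1)$ there is $X_0=X_0(n,M,\tau)$ such that
$$
c(x,t)=0\qquad\text{for }x_1>X(t):=X_0+(1+2\tau)Mt,\quad t\ge0.
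$$
\end{thm}

The speed $M$ cannot be lowered, since the Saffman--Taylor finger \cite{ST} of relative width $\delta$ travels with speed $M/(1+(M-1)\delta)$.

\medskip

\pf Here constants may depend on $n$ and $M$. We write $b=(M-1)c$, so that $a=1+b$, $\beta=Mc$ and $J=-Mc\nabla p$. By \eqref{Phich} and Proposition \ref{press}, the $L^2$ norm of $\nabla p$ on any slab of unit length is at most $C$. By Corollary \ref{other}, $c(t)$ vanishes for large $x_1$. These facts justify the test functions used below.

\step{A weighted inequality.} We denote means over cross sections by a bar and put $\tilde p=p-\bar p$. The Green function of $-\Delta$ on functions with zero means is
$$
\mathcal G(x)=\sum_{k\in\mathbb Z^{n-1}\setminus\{0\}}\frac{e^{-2\pi|k||x_1|}}{4\pi|k|}\,e^{2\pi ik\cdot x'}.
$$
Its gradient is $O(|x|^{1-n})$ near the origin and decays exponentially, so it belongs to $L^1\cap L^{(n+1)/n}$. Moreover $|\nabla^2\mathcal G|\le C|x_1|^{-n}$ for $x_1\ne0$. We have $\tilde p=\mathcal G*\nabla\cdot(b\nabla p)$, because the difference is harmonic, has zero means, and is bounded in $L^2$ on slabs.

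Given $s\in[-\infty,\infty)$, set
$$
F=\mathbf 1_{\{x_1>s\}}\,b\nabla p,\qquad v=\mathcal G*\nabla\cdot F,\qquad H=\tilde p-v.
$$
Then $\nabla v=\nabla p-\bar p'e_1-\nabla H$. The condition of unit flux reads $-\bar p'=1+\overline{b\partial_1p}$, and hence $-\bar p'\,\overline{b\partial_1p}\ge-\overline{b|\nabla p|}$. Let $\psi(x_1)\ge0$ be a weight supported in $\{x_1>s\}$. Testing the equation for $v$ with $\psi v$, we obtain
\begin{equation}\label{ident}
\begin{split}
\int\psi\big(|\nabla v|^2+b|\nabla p|^2\big)&\le\Big(1+\sup_{\operatorname{supp}\psi}|\nabla H|\Big)\int\psi b|\nabla p|\\
&\quad+\int|\psi'||v|\big(|\nabla v|+|F|\big).
\end{split}
\end{equation}
We also note that, by expanding $(|\nabla p|-1-\tau)^2\ge0$, for any $d\ge0$
\begin{equation}\label{square}
\begin{split}
&\int\psi c|\nabla p|^2\le(1+\tau)\int\psi c|\nabla p|+d\\
&\qquad\Longrightarrow\quad\int\psi c|\nabla p|\le(1+\tau)\int\psi c+d.
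\end{split}
\end{equation}

\step{The integral bound.} This step recovers an estimate of the type of \cite{O}. Take $s=-\infty$, so that $H=0$, and $\psi=e^{\lambda x_1}$. By the Poincar\'e inequality on cross sections, the last term of \eqref{ident} is at most $C\lambda$ times the left-hand side. For small $\lambda=\lambda(n,M,\tau)>0$ we can thus apply \eqref{square} with $d=0$. Then \eqref{weak} and Gronwall's inequality give
$$
\int e^{\lambda x_1}c(t)\le\lambda^{-1}e^{\lambda(1+\tau)Mt}.
$$
Put $z=X(t)-x_1$ and $Z(h,t)=\int_{\{z<h\}}c$. We have shown that $Z(L,t)\le\lambda^{-1}e^{\lambda(L-X_0-\tau Mt)}$. So, given any $L\ge1$ and $\sigma>0$, we can choose $X_0\ge1$ such that
\begin{equation}\label{start}
\sup_tZ(L,t)+\int_0^\infty Z(L,t)\,dt\le\sigma.
\end{equation}

\step{Removal of the tail.} Let $h_k=8^{-k}$. We show that, for suitable $L$ and $\sigma$,
\begin{equation}\label{ind}
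h_k\sup_tZ(h_k,t)+\int_0^\infty Z(h_k,t)\,dt\le\sigma h_k^{n+2}\qquad\text{for all }k\ge0.
\end{equation}
The theorem follows on letting $k\to\infty$. The case $k=0$ is contained in \eqref{start}. Assume \eqref{ind} up to the index $k$.

Let $j\le k$ and $z(y)<h_j/2$. For $h_j/2\le\rho\le1/2$ we have $\int_{B_\rho(y)}c\le Z(2\rho,t)\le\sigma(16\rho)^{n+1}$. If $\sigma$ is small, Proposition \ref{flux} applies with radii $h_j/2$ and $1/2$, and a covering gives
\begin{equation}\label{layer}
\int_{\{z<h_j/2\}}c\,\big(|\nabla p|+|\nabla p|^2\big)\le CZ(h_j,t)\le C\sigma h_j^{n+1}.
\end{equation}

Write $h=h_k$ and $Z=Z(h,t)$. We use \eqref{ident} with $s=X(t)-h/2$ and $\psi=(h/4-z)_+$. On the support of $\psi$,
$$
|\nabla H|\le C\int_{\{z\ge h/2\}}z^{-n}c|\nabla p|\le C\sigma+C(L\sigma)^{1/2}+CL^{1-n}.
$$
The three terms come from the regions $z<1/2$, $1/2\le z<L$ and $z\ge L$. In the first we used \eqref{layer}. In the others we used the bound for $\nabla p$ on slabs, together with \eqref{start} in the second. Choosing $L$ large and then $\sigma$ small, we get $|\nabla H|\le\tau$.

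Next, \eqref{layer} gives $\int|F|^q\le CZ$ for $1\le q\le2$. Hence $\|\nabla v\|_2\le\|F\|_2\le CZ^{1/2}$. Young's convolution inequality with $1/q=1/2+1/(n+1)$ gives $\|v\|_2\le CZ^{1/q}$. The last term of \eqref{ident} is therefore at most
$$
CZ^{1+\frac1{n+1}}\le C\sigma^{\frac1{n+1}}hZ.
$$
By \eqref{weak} and \eqref{square},
$$
\frac d{dt}\int\psi^2c=2\int\psi\,(J_1-X'c)\le-2\tau M\int\psi c+C\sigma^{\frac1{n+1}}hZ.
$$
We have $\psi c=0$ at $t=0$, and $\psi\ge h_{k+1}$ where $z<h_{k+1}$. Integration in time yields
$$
h_{k+1}\sup_tZ(h_{k+1},t)+\int_0^\infty Z(h_{k+1},t)\,dt\le C\tau^{-1}\sigma^{\frac1{n+1}}\,\sigma h_k^{n+2}.
$$
This is \eqref{ind} for $k+1$ if $\sigma$ is small, independently of $k$.\qed

\section{Appendix. An inequality on spheres}

The three cases in \eqref{Lam} correspond to the three forms of the Sobolev embedding in dimension $n-1$.

\begin{lem}\label{sphere}
Let $S\subset\RR^n$ be a sphere with radius in $[1/2,1]$. Let $0\le g\le1$ on $S$, and assume that $\mu=\Lambda\int_Sg\le1$. Then
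$$
M\int_Sg\,v^2\le C(n)\,\mu^{1/n}\|v\|^2_{H^1(S)}\qquad\text{for all }v\in H^1(S).
$$
\end{lem}

\pf By H\"older's inequality, $\int_Sgv^2\le(\mu/\Lambda)^{1-1/q}\|v\|^2_{L^{2q}(S)}$ for $1<q\le\infty$. If $n=2$ we take $q=\infty$, and if $n\ge4$ we take $q=(n-1)/(n-3)$. In both cases $H^1(S)\subset L^{2q}(S)$, $\Lambda^{1-1/q}=M$ and $1-1/q\ge1/n$.

If $n=3$ we use Trudinger's inequality in the form $\|v\|^2_{L^{2q}(S)}\le Cq\|v\|^2_{H^1(S)}$, with $q=2\log(eM)\ge2$. Then $\Lambda^{1/q}\le e$, $Mq/\Lambda=2$ and $\mu^{1-1/q}\le\mu^{1/2}$.\qed

\section{Comments and open questions}

\noindent{\bf The radial bound.} With the laws \eqref{musk} and $c\in[0,1]$, radial solutions obey $\partial_Vc+\partial_sf(c)=0$ in the variables $V$ and $s=|B_{|x|}|$. The rarefaction wave fills the region $s\le MV$. Hence, within the class \eqref{H}, the order of \eqref{radius} is optimal for $n=2$, and optimal up to the logarithm for $n=3$. Theorem \ref{sharp} concerns the local estimate. We have not shown that such a finger can be grown from a single point source when $n\ge3$.

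\medskip

\noindent{\bf Selection.} Our estimates hold for all weak solutions, and we do not discuss existence or uniqueness. Since \eqref{gauss} is uniform in $\ve$, the bound \eqref{radius} also holds for every weak limit of diffusive solutions with a given source as $\ve\to0$, whether or not the limit solves the system. Whether small diffusion typically selects slower fingers, as it does in the reduced model of \cite{MO2,YS}, is a different question.

\medskip

\noindent{\bf Other models.} We have not treated surface tension, gravity, mechanical dispersion or rough permeability. The proof uses the conservation form of the equation for $c$, so it does not cover the irreversible lattice algorithms that have been used to simulate the crossover.

\noindent{\bf Mathematics Subject Classification.} 76S05, 76D27, 35Q35, 35R35.

\noindent{\bf Keywords.} Viscous fingering, Muskat problem, finite propagation, high contrast elliptic equations.

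\end{document}
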